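# The optimal lower bound for polynomial IP-limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergelson and McCutcheon conjectured that a weak IP-limit $Q$ of a VIP-system of unitary operators satisfies $\operatorname{Re}\langle Qf,f\rangle\ge 0$. Zelada recently disproved this, and the true lower bound was left undetermined. We determine it in every degree and without assuming commutativity: if the system has degree at most $d$, then
$$\|Q-2^{-d}I\|\le 1-2^{-d},$$
and $2^{-d}$ is best possible. It follows that the optimal constant for degree $d$ recurrence of sets of measure $1/2$ is exactly $2^{-d-1}$. For every integer polynomial of degree $d$ vanishing at zero, a weakly mixing transformation attains this constant along an $\mathrm{IP}_0$ set. We also prove the two-letter density polynomial Hales–Jewett conjecture in dimension $d$ for all densities above $(2^{d-1}-1)/(2^d-1)$, which is the exact limit of the spectral bound. Smaller densities are not settled here.

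**Contents**

1. Introduction
2. A lemma on IP-limits of unit vectors
3. The proofs of Theorem 1.2 and Corollary 1.4
4. The proofs of Theorem 1.6 and Corollary 1.7
5. The proof of Theorem 1.8

## 1. Introduction

This paper is about how negative a correlation along a polynomial IP-system can be. We answer this with a sharp operator inequality, which we then apply to recurrence and to density Ramsey theory.

### 1.1. Background and motivation

Let $\mathcal F$ be the family of non-empty finite subsets of $\mathbb N$, and let $[N]=\{1,\dots,N\}$. For a sequence $(n_k)$ of integers and $\alpha\in\mathcal F$, put $n_\alpha=\sum_{k\in\alpha}n_k$.

Bergelson, Furstenberg and McCutcheon [3] proved that if $U$ is unitary and $p\in\mathbb Z[x]$ vanishes at zero, then any weak IP-limit of $U^{p(n_\alpha)}$ is an orthogonal projection. For a measure preserving $T$, every IP-limit of $\mu(A\cap T^{-p(n_\alpha)}A)$ is therefore at least $\mu(A)^2$.

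The same paper introduced *VIP-systems*, the general polynomial maps on $\mathcal F$, and showed that their limits need not be projections. Bergelson and McCutcheon [4, Conjecture 2] predicted that such a limit $Q$ still satisfies $\operatorname{Re}\langle Qf,f\rangle\ge0$. This would have preserved the bound $\mu(A)^2$.

Zelada [12] disproved the conjecture and found that the size of the failure depends on the degree. He defined $a_d$ to be the largest number such that
$$\sup_{\xi\neq0}\mu(A\cap T^{-p(\xi)}A)\ge a_d$$
for every measure preserving action of $\mathbb F_2^\omega=\bigoplus_{\mathbb N}\mathbb F_2$, every $A$ of measure $1/2$, and every polynomial $p:\mathbb F_2^\omega\to\mathbb F_2^\omega$ of degree $d$ with $p(0)=0$. He proved [12, Corollary C] that
$$\frac{1}{2^{d+1}}\cdot\frac1{2-2^{-d}}\le a_d\le\frac1{2^{d+1}}.\tag{1.1}$$
For VIP-systems in arbitrary abelian groups, he used a restricted case of the density polynomial Hales–Jewett conjecture to show that the real parts of normalized limiting correlations stay away from $-1$ by an amount depending on $d$ [12, Proposition E]. These results leave the following question open.

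**Question 1.1.** What is the best lower bound for $\operatorname{Re}\langle Qf,f\rangle$ in degree $d$? In particular, what is $a_d$, and does the answer change when $\mathbb F_2^\omega$ is replaced by an arbitrary group?

### 1.2. Definitions and the main result

For $n\ge0$, let $\mathcal F_n$ be the family of all finite subsets of $\{n+1,n+2,\dots\}$, including $\emptyset$. Let $G$ be a group, not necessarily abelian.

- A map $g:\mathcal F_n\to G$ has **degree at most $0$** if it is constant. It has **degree at most $d$** if, for each non-empty $\alpha\in\mathcal F_n$, the map
$$D_\alpha g:\mathcal F_{\max\alpha}\to G,\qquad D_\alpha g(\beta)=g(\beta)^{-1}g(\alpha\cup\beta),$$
has degree at most $d-1$.
- A **VIP-system** is a map $g:\mathcal F_0\to G$ of finite degree with $g(\emptyset)=1_G$. This includes the VIP-systems of [3, 12], with the same bound on the degree.
- An ultrafilter $\mathfrak p$ on $\mathcal F$ is **idempotent** if it contains each set $\{\alpha:\min\alpha>n\}$ and every bounded $F:\mathcal F\to\mathbb C$ satisfies
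$$\lim_{\alpha\to\mathfrak p}\lim_{\beta\to\mathfrak p}F(\alpha\cup\beta)=\lim_{\alpha\to\mathfrak p}F(\alpha).\tag{1.2}$$

Idempotent ultrafilters exist by Ellis's lemma (see [9]). We fix one and write $\lim_\alpha$ for the limit along it. An IP-limit, that is, a limit as $\min\alpha\to\infty$, equals $\lim_\alpha$ whenever it exists. Our results therefore apply to IP-limits and, after re-indexing, to limits along IP-rings.

**Theorem 1.2.** *Let $d\in\mathbb N$, let $(V_\alpha)$ be a VIP-system of unitary operators of degree at most $d$ on a Hilbert space $\mathcal H$, and let $Q=\lim_\alpha V_\alpha$ in the weak operator topology. Then*
$$\|Q-2^{-d}I\|\le1-2^{-d}.\tag{1.3}$$
*In particular,*
$$\operatorname{Re}\langle Qf,f\rangle\ge-(1-2^{1-d})\|f\|^2\qquad(f\in\mathcal H).\tag{1.4}$$
*For each $d$, equality holds in (1.4) for some system of commuting involutions and some $f\neq0$.*

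**Remark 1.3.** Inequality (1.3) says that $Q=2^{-d}I+(1-2^{-d})Z$ for some contraction $Z$. Thus, as far as Hilbert space geometry can tell, a system of degree $d$ is rigid with probability at least $2^{-d}$. By the equality case, $2^{-d}$ cannot be increased.

The proof is an induction on the degree by differencing. An induction of this kind underlies the $L^2$ separation estimate for polynomial phases used by Eisner and Tao [6]. Here the inductive statement is chosen so that nothing is lost at any step, and Lemma 2.1 takes the place of averaging over a group.

### 1.3. Applications of Theorem 1.2 and of its proof

Put
$$b_d(\delta)=\delta^2-(1-2^{1-d})\,\delta(1-\delta),\qquad \delta_d=\frac{2^{d-1}-1}{2^d-1}=\frac12-\frac1{2^{d+1}-2}.$$
Then $b_d(1/2)=2^{-d-1}$, and for $\delta\in(0,1]$ we have $b_d(\delta)>0$ if and only if $\delta>\delta_d$.

#### 1.3.1. The optimal recurrence constant

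Together with Theorem 1.2, the next result answers Question 1.1 in full.

**Corollary 1.4.** *Let $(T_\alpha)$ be a VIP-system of degree at most $d$ in the group of invertible measure preserving transformations of a probability space. For every measurable set $A$,*
$$\lim_\alpha\mu(A\cap T_\alpha A)\ge b_d(\mu(A)).$$
*When $\mu(A)=1/2$, the bound $2^{-d-1}$ is optimal. Moreover, $a_d=2^{-d-1}$ for every $d$.*

**Remark 1.5.** For polynomials $\mathbb F_2^\omega\to\mathbb F_2^\omega$, the value of $a_d$ can also be obtained from the minimum distance of Reed–Muller codes, by averaging over a large subspace. That argument counts zeros. It is unavailable for general groups, where a circle-valued VIP-system need not take the value $1$ at any non-empty $\alpha$.

#### 1.3.2. The density polynomial Hales–Jewett conjecture

The two-letter case of Bergelson's conjecture [2, p. 56] asserts the following (see also [1, 5, 8]). For every $\delta>0$ and all large $N$, each family of at least $\delta2^{N^d}$ subsets of $[N]^d$ contains sets $M$ and $M\cup X^d$ with $X\ne\emptyset$ and $M\cap X^d=\emptyset$.

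Besides the restricted case mentioned above, Zelada [12] obtained the weaker conclusion that two members have symmetric difference $X^d$ when $\delta=\frac12-2^{-d-3}$. We obtain the nested conclusion, with a count, for all $\delta>\delta_d$.

**Theorem 1.6.** *For every $d\in\mathbb N$ and $\epsilon>0$ there are $R\le N_0$ with the following property. Let $N\ge N_0$, and let $\mathcal A$ be a family of $\delta 2^{N^d}$ subsets of $[N]^d$. Then, for some $r\in[R]$,*
$$\mathbb P\big(M\setminus X^d\in\mathcal A\ \text{ and }\ M\cup X^d\in\mathcal A\big)>b_d(\delta)-\epsilon,$$
*where $M\subseteq[N]^d$ and the $r$-element set $X\subseteq[N]$ are uniform and independent.*

The count is optimal at $\delta=1/2$ (Remark 4.3). We do not prove the conjecture for $\delta\le\delta_d$, and Remark 3.2 explains why the spectral bound stops there.

#### 1.3.3. Recurrence along $\mathrm{IP}_0$ sets

An $\mathrm{IP}_r$ set has the form $\{n_\alpha:\emptyset\ne\alpha\subseteq[r]\}$ with $n_1,\dots,n_r\in\mathbb N$. A set is $\mathrm{IP}_0$ if it contains an $\mathrm{IP}_r$ set for every $r$.

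Zelada [10] showed that, for non-linear $p$, the bound $\mu(A)^2$ can fail along the image under $p$ of an $\mathrm{IP}_0$ set. Farhangi [7, Question 5.2] asks whether such an image is always a set of recurrence. We obtain recurrence for sets of measure greater than $\delta_d$, and the exact constant for sets of measure $1/2$.

**Corollary 1.7.** *For every $d\in\mathbb N$ and $\epsilon>0$ there is an $N$ with the following property. For every $p\in\mathbb Z[x]$ of degree at most $d$ with $p(0)=0$, every invertible probability preserving $T$, and every measurable $A$, the set*
$$\{n:\mu(A\cap T^{-p(n)}A)>b_d(\mu(A))-\epsilon\}$$
*meets every $\mathrm{IP}_N$ set.*

**Theorem 1.8.** *Let $p\in\mathbb Z[x]$ have degree $d\ge1$ and satisfy $p(0)=0$. There are an invertible weakly mixing transformation $T$, a set $A$ of measure $1/2$, and an $\mathrm{IP}_0$ set $E\subseteq\mathbb N$ such that*
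$$\lim_{n\in E,\ n\to\infty}\mu(A\cap T^{-p(n)}A)=2^{-d-1}.$$

An $\mathrm{IP}_0$ set remains $\mathrm{IP}_0$ after finitely many elements are removed. By Corollary 1.7, no smaller limit can occur.

The paper is organized as follows. Section 2 contains the geometric lemma behind all our lower bounds. Section 3 applies it to unitary operators, and Section 4 applies it to families of sets. Section 5 constructs the weakly mixing examples.

## 2. A lemma on IP-limits of unit vectors

**Lemma 2.1.** *Let $n\ge0$ and $K\ge1$. Let $(\xi_\alpha)_{\alpha\in\mathcal F_n}$ be unit vectors in a Hilbert space, with weak limit $\zeta=\lim_\alpha\xi_\alpha$. Suppose that every non-empty $\alpha\in\mathcal F_n$ satisfies*
$$\|\xi_\alpha-\xi_\emptyset\|^2\le K\lim_\beta\|\xi_{\alpha\cup\beta}-\xi_\beta\|^2.\tag{2.1}$$
*Then:*

*(a)* $\ \big\|\zeta-\frac1{2K}\xi_\emptyset\big\|\le1-\frac1{2K}$.

*(b)* $\ \|\xi_\emptyset-\eta\|^2\le2K\lim_\alpha\|\xi_\alpha-\eta\|^2$ *for every unit vector $\eta$.*

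*Proof.* ▫ *Nested sets are positively correlated.* Let
$$\rho=\lim_\alpha\lim_\beta\operatorname{Re}\langle\xi_{\alpha\cup\beta},\xi_\beta\rangle .$$
We claim that $\rho\ge\|\zeta\|^2$.

Fix $m\in\mathbb N$. Write $\mathcal L$ for the iterated limit $\lim_{\alpha_1}\cdots\lim_{\alpha_m}$, and put $\gamma_t=\alpha_t\cup\dots\cup\alpha_m$. By (1.2),
$$\mathcal L\operatorname{Re}\langle\xi_{\gamma_t},\zeta\rangle=\|\zeta\|^2\qquad(1\le t\le m).$$
For $s<t$, use (1.2) first to merge $\alpha_t,\dots,\alpha_m$ into one variable, and then to merge $\alpha_s,\dots,\alpha_{t-1}$. This gives $\mathcal L\operatorname{Re}\langle\xi_{\gamma_s},\xi_{\gamma_t}\rangle=\rho$. Hence
$$0\le\mathcal L\,\Big\|\frac1m\sum_{t=1}^m\xi_{\gamma_t}-\zeta\Big\|^2=\frac1m+\Big(1-\frac1m\Big)\rho-\|\zeta\|^2 .$$
Letting $m\to\infty$ proves the claim.

▫ *Proof of (a).* Take the limit in $\alpha$ in (2.1) and use the claim:
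$$2-2\operatorname{Re}\langle\zeta,\xi_\emptyset\rangle\le K(2-2\rho)\le2K(1-\|\zeta\|^2).$$
With $\lambda=1/(2K)$, this reads
$$\|\zeta\|^2-2\lambda\operatorname{Re}\langle\zeta,\xi_\emptyset\rangle\le1-2\lambda .$$
Adding $\lambda^2$ to both sides gives $\|\zeta-\lambda\xi_\emptyset\|^2\le(1-\lambda)^2$.

▫ *Proof of (b).* By (a), $\operatorname{Re}\langle\zeta,\eta\rangle\le\lambda\operatorname{Re}\langle\xi_\emptyset,\eta\rangle+1-\lambda$. Therefore
$$\lim_\alpha\|\xi_\alpha-\eta\|^2=2-2\operatorname{Re}\langle\zeta,\eta\rangle\ge\lambda\big(2-2\operatorname{Re}\langle\xi_\emptyset,\eta\rangle\big)=\lambda\|\xi_\emptyset-\eta\|^2.\qquad\blacksquare$$

## 3. The proofs of Theorem 1.2 and Corollary 1.4

### 3.1. The lower bound

The point of the induction is that conclusion (b) of Lemma 2.1 in degree $d-1$ supplies hypothesis (2.1) in degree $d$.

**Proposition 3.1.** *Let $d,n\ge0$, and let $g$ be a map of degree at most $d$ from $\mathcal F_n$ to the unitary group of $\mathcal H$. For all unit vectors $\xi,\eta$,*
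$$\big\|\lim_\alpha g(\alpha)\xi-2^{-d}g(\emptyset)\xi\big\|\le1-2^{-d},\tag{3.1}$$
$$\|g(\emptyset)\xi-\eta\|^2\le2^d\lim_\alpha\|g(\alpha)\xi-\eta\|^2,\tag{3.2}$$
*where the limit in (3.1) is weak.*

*Proof.* For $d=0$ the map $g$ is constant, and both statements are trivial.

Let $d\ge1$, and assume the proposition in degree $d-1$ for every $n$. Put $\xi_\alpha=g(\alpha)\xi$, and fix a non-empty $\alpha\in\mathcal F_n$. Apply (3.2) to $D_\alpha g$ with $\eta=\xi$:
$$\|g(\emptyset)^{-1}g(\alpha)\xi-\xi\|^2\le2^{d-1}\lim_\beta\|g(\beta)^{-1}g(\alpha\cup\beta)\xi-\xi\|^2 .$$
Since $g(\emptyset)$ and $g(\beta)$ are unitary, this is (2.1) with $K=2^{d-1}$. Parts (a) and (b) of Lemma 2.1 now give (3.1) and (3.2). ∎

Taking $g(\alpha)=V_\alpha$ in (3.1) proves (1.3). It follows that
$$\operatorname{Re}\langle Qf,f\rangle\ge\big(2^{-d}-(1-2^{-d})\big)\|f\|^2,$$
which is (1.4).

### 3.2. The case of equality

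That the constant cannot be improved is due to Zelada [12, Theorem A]. We record a simple exact example, built from the minimum weight Reed–Muller codewords, because we use it again later.

Let $\Omega=(\mathbb F_2^{\mathbb N})^d$ carry Haar measure. For $\omega=(\omega_1,\dots,\omega_d)\in\Omega$ and $\alpha\in\mathcal F_0$, define
$$P_\omega(\alpha)=1+\prod_{i=1}^d\Big(1+\sum_{k\in\alpha}\omega_i(k)\Big)\in\mathbb F_2 .$$
Expanding the product gives coefficients $c_\gamma(\omega)\in\mathbb F_2$, independent of $\alpha$, such that
$$P_\omega(\alpha)=\sum_{\gamma\subseteq\alpha,\ 1\le|\gamma|\le d}c_\gamma(\omega).\tag{3.3}$$
For $\alpha\ne\emptyset$ the $d$ inner sums are independent and uniform, so
$$\mathbb P\big(P_\omega(\alpha)=0\big)=2^{-d}.\tag{3.4}$$

On $\Omega\times\mathbb F_2$, let $T_\alpha(\omega,y)=(\omega,y+P_\omega(\alpha))$. These commuting involutions form a VIP-system of degree at most $d$. For $f(\omega,y)=(-1)^y$, $A=\{y=0\}$ and every $\alpha\neq\emptyset$, (3.4) gives
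$$\langle f\circ T_\alpha,f\rangle=2^{1-d}-1,\qquad\mu(A\cap T_\alpha A)=2^{-d-1}.\tag{3.5}$$
This completes the proof of Theorem 1.2. ∎

### 3.3. The proof of Corollary 1.4

Let $\delta=\mu(A)$ and $f=1_A-\delta$, and define $V_\alpha h=h\circ T_\alpha^{-1}$. Then
$$\mu(A\cap T_\alpha A)=\delta^2+\langle V_\alpha f,f\rangle,\qquad\|f\|^2=\delta(1-\delta).$$
So the inequality follows from (1.4), and its optimality at $\delta=1/2$ follows from (3.5).

Identify the elements of $\mathbb F_2^\omega$ with their supports. A polynomial of degree $d$ vanishing at zero then becomes a VIP-system of degree at most $d$. Hence $a_d\ge2^{-d-1}$. The opposite inequality is part of (1.1). ∎

**Remark 3.2.** Let $G$ be the group generated by the involutions of Section 3.2, and let $f$ be as in (3.5). For $0<\delta\le\delta_d$, define
$$\psi(g)=\delta\big(\delta_d+(1-\delta_d)\langle f\circ g,f\rangle\big),\qquad g\in G.$$
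Then $\psi(1_G)=\delta$ and $\psi-\delta^2$ is positive definite, just as for the correlation function of a set of measure $\delta$. Yet $\psi(T_\alpha)=0$ for every $\alpha\neq\emptyset$. These two properties alone therefore cannot give recurrence at any density $\delta\le\delta_d$.

## 4. The proofs of Theorem 1.6 and Corollary 1.7

Both results follow from a statement about vector-valued functions.

**Theorem 4.1.** *For every $d\in\mathbb N$ and $\epsilon>0$ there are $R\le N_0$ with the following property. Let $N\ge N_0$, and let $u$ map the subsets of $[N]^d$ into the unit ball of a Hilbert space. Then, for some $r\in[R]$,*
$$\operatorname{Re}\mathbb E\big\langle u(M\setminus X^d),u(M\cup X^d)\big\rangle>-(1-2^{1-d})\,\mathbb E\|u(M)\|^2-\epsilon,\tag{4.1}$$
*with $M$ and $X$ as in Theorem 1.6.*

No group acts here, so we need a substitute for the unitarity used in Proposition 3.1. It comes from the standard fact that a bounded pattern planted at a random location cannot be detected.

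### 4.1. Planting a pattern

Call the elements of $\mathbb N^d$ *cells* and the subsets of $\mathbb N^d$ *words*. Let $B\subset\mathbb N$ be finite and let $w$ be a word. Take a uniform injection $\pi:B\to[N]$, acting on cells coordinatewise, and an independent uniform $M\subseteq[N]^d$. Put
$$M_B^w=\big(M\setminus\pi(B)^d\big)\cup\pi(w\cap B^d).$$

**Lemma 4.2.** *Let $B\subseteq B'$ be finite. The total variation distance between the laws of $(\pi|_B,M_{B'}^w)$ and $(\pi|_B,M_B^w)$ is $O(N^{-1/2})$, with a constant depending only on $d$ and $|B'|$.*

*Proof.* Condition on $\pi|_B$. The two random sets agree on $\pi(B)^d$. On the remaining cells the second is uniform, and the first has density
$$Z=\mathbb E_\pi\big[2^c\,1_{E_\pi}\big],\qquad c=|B'|^d-|B|^d .$$
Here $\pi$ ranges over the extensions of $\pi|_B$ to $B'$, and $E_\pi$ is the event that the prescribed pattern appears on $\pi(B'^d\setminus B^d)$.

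Let $\pi,\pi'$ be two such extensions. If $\pi(B'\setminus B)$ and $\pi'(B'\setminus B)$ are disjoint, then $E_\pi$ and $E_{\pi'}$ concern disjoint sets of cells and are independent. For independent $\pi,\pi'$, disjointness fails with probability at most $|B'|^2/(N-|B|)$. Thus
$$\mathbb E(Z-1)^2\le\frac{4^c|B'|^2}{N-|B|},$$
and the Cauchy–Schwarz inequality finishes the proof. ∎

### 4.2. The proof of Theorem 4.1

Suppose the theorem fails for some $d$ and $\epsilon$. For each $k$ there are then $N_k\ge k$ and a function $u_k$ that violates (4.1) for every $r\le k$.

▫ *Step 1: A limiting family of vectors.* Let $w,w'$ be words with $w\triangle w'\subseteq B^d$, where $B$ is finite. Define
$$\Phi(w,w')=\lim_{k\to\infty}\mathbb E\big\langle u_k(M_B^w),u_k(M_B^{w'})\big\rangle,$$
using the same $\pi$ and $M$ in both entries. The expectation depends only on $B$, $w\cap B^d$ and $w'\cap B^d$. There are countably many such triples, so all the limits exist after we pass to a subsequence.

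The limit does not depend on $B$. Indeed, let $B'\supseteq B$. Since $w$ and $w'$ agree outside $B^d$, the set $M_{B'}^{w'}$ is obtained from $M_{B'}^{w}$ by overwriting $\pi(B)^d$ with $\pi(w'\cap B^d)$. The same operation turns $M_B^w$ into $M_B^{w'}$, so Lemma 4.2 applies.

Put $\Phi(w,w')=0$ when $w\triangle w'$ is infinite. Finitely many words with pairwise finite differences admit a common $B$, so $\Phi$ is positive semidefinite. Taking $B=\emptyset$ shows that
$$\Phi(w,w)=s:=\lim_k\mathbb E\|u_k(M)\|^2\qquad\text{for every }w.$$
By the choice of $u_k$,
$$\operatorname{Re}\Phi(\emptyset,\alpha^d)\le-(1-2^{1-d})s-\epsilon\qquad(\alpha\in\mathcal F).\tag{4.2}$$
In particular $s>0$. Hence there are unit vectors $e_w$ in a Hilbert space with $\langle e_w,e_{w'}\rangle=\Phi(w,w')/s$. By construction they have the following locality property.

> **(L)** If $B$ is finite and $w\triangle w'\subseteq B^d$, then $\|e_w-e_{w'}\|$ depends only on $w\cap B^d$ and $w'\cap B^d$.

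▫ *Step 2: The inductive statement.* For a cell $c$, let $s_n(c)$ be the set of its coordinate values that exceed $n$. For a set of cells $\mathcal C$ and $\alpha\in\mathcal F_n$, let
$$\mathcal C_n(\alpha)=\{c\in\mathcal C:s_n(c)\subseteq\alpha\}.$$
This is a finite set. We prove the following by induction on $j\ge0$.

> **Claim.** Let $n\ge0$, let $w$ be a word, and suppose that $|s_n(c)|\le j$ for all $c\in\mathcal C$. Put $\xi_\alpha=e_{w\triangle\mathcal C_n(\alpha)}$ for $\alpha\in\mathcal F_n$. Then, for every unit vector $\eta$,
> $$\big\|\lim_\alpha\xi_\alpha-2^{-j}\xi_\emptyset\big\|\le1-2^{-j},\qquad\|\xi_\emptyset-\eta\|^2\le2^j\lim_\alpha\|\xi_\alpha-\eta\|^2 .$$

For $j=0$ the family $(\xi_\alpha)$ is constant, and the claim is trivial. For $j\ge1$, by Lemma 2.1 it is enough to verify (2.1) with $K=2^{j-1}$.

▫ *Step 3: Verifying (2.1).* Fix a non-empty $\alpha\in\mathcal F_n$ and let $m=\max\alpha$. Define
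$$w'=w\,\triangle\,\{c\in\mathcal C:s_n(c)\cap[m]=\emptyset\},$$
$$\mathcal C'=\{c\in\mathcal C:\emptyset\ne s_n(c)\cap[m]\subseteq\alpha\}.$$
Every $c\in\mathcal C'$ has $|s_m(c)|\le j-1$.

Let $\beta\in\mathcal F_m$, possibly empty, and put $B=[m]\cup\beta$. The definitions give
$$\mathcal C'_m(\beta)=\mathcal C_n(\alpha\cup\beta)\setminus\mathcal C_n(\beta)\subseteq B^d,\qquad w'\cap B^d=\big(w\triangle\mathcal C_n(\beta)\big)\cap B^d .$$
So the two pairs of words
$$\big(w'\triangle\mathcal C'_m(\beta),\ w'\big)\qquad\text{and}\qquad\big(w\triangle\mathcal C_n(\alpha\cup\beta),\ w\triangle\mathcal C_n(\beta)\big)$$
have the same restrictions to $B^d$, and the words in each pair differ only inside $B^d$. By (L),
$$\|e_{w'\triangle\mathcal C'_m(\beta)}-e_{w'}\|=\|\xi_{\alpha\cup\beta}-\xi_\beta\|\qquad(\beta\in\mathcal F_m).\tag{4.3}$$

Now apply the second inequality of the claim for $j-1$ to $m$, $w'$ and $\mathcal C'$, with $\eta=e_{w'}$. By (4.3), it says that
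$$\|\xi_\alpha-\xi_\emptyset\|^2\le2^{j-1}\lim_\beta\|\xi_{\alpha\cup\beta}-\xi_\beta\|^2 .$$
This is (2.1), so the claim is proved.

▫ *Step 4: Conclusion.* Take $n=0$, $w=\emptyset$, $\mathcal C=\mathbb N^d$ and $j=d$. Then $\xi_\alpha=e_{\alpha^d}$, and the first inequality of the claim gives
$$\lim_\alpha\operatorname{Re}\langle e_\emptyset,e_{\alpha^d}\rangle\ge-(1-2^{1-d}).$$
This contradicts (4.2). ∎

### 4.3. The proof of Theorem 1.6

Apply Theorem 4.1, with $\epsilon/2$ in place of $\epsilon$, to $u=1_{\mathcal A}-\delta$. Here $\mathbb Eu(M)=0$ and $\mathbb Eu(M)^2=\delta(1-\delta)$. The probability in Theorem 1.6 equals
$$\delta^2+\delta\,\mathbb Eu(M\setminus X^d)+\delta\,\mathbb Eu(M\cup X^d)+\mathbb E\big[u(M\setminus X^d)\,u(M\cup X^d)\big].$$
By Lemma 4.2 with $B=\emptyset$, the two middle terms are $O_{d,R}(N^{-1/2})$, uniformly in $\mathcal A$ and $r\le R$. Enlarging $N_0$ finishes the proof. ∎

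For each non-empty $\gamma\subseteq[N]$ with $|\gamma|\le d$, fix a cell $\kappa(\gamma)$ whose set of coordinate values is $\gamma$. Then $\kappa(\gamma)\in X^d$ if and only if $\gamma\subseteq X$.

**Remark 4.3.** With $c_\gamma(\omega)$ as in (3.3), let
$$\mathcal A_\omega=\Big\{M\subseteq[N]^d:\sum_{\gamma:\,\kappa(\gamma)\in M}c_\gamma(\omega)=0\Big\}.$$
Unless all these coefficients vanish, $\mathcal A_\omega$ has density $1/2$. The sets $M\setminus X^d$ and $M\cup X^d$ are both inside or both outside $\mathcal A_\omega$ exactly when $P_\omega(X)=0$.

The values of $P_\omega$ on disjoint sets are independent. So, by (3.4) and Chebyshev's inequality, for each fixed $r$ the proportion of $r$-sets with $P_\omega(X)=0$ tends to $2^{-d}$ in probability as $N\to\infty$. By Lemma 4.2, each of the two sets lies in $\mathcal A_\omega$ with probability $1/2+o(1)$. For most $\omega$, the probability in Theorem 1.6 is therefore $2^{-d-1}+o(1)$ for all $r\le R$.

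### 4.4. The proof of Corollary 1.7

Let $N=N_0$ be given by Theorem 4.1, and let $n_1,\dots,n_N\in\mathbb N$. Expand $p(n_1+\dots+n_N)$, and let $h_\gamma$ be the sum of the terms that involve exactly the variables $n_i$ with $i\in\gamma$. Then
$$p(n_X)=\sum_{\gamma\subseteq X,\ 1\le|\gamma|\le d}h_\gamma\qquad(X\subseteq[N]).\tag{4.4}$$
Put $h(M)=\sum_{\gamma:\,\kappa(\gamma)\in M}h_\gamma$, so that $h(M\cup X^d)-h(M\setminus X^d)=p(n_X)$.

With $\delta=\mu(A)$, define $u(M)=(1_A-\delta)\circ T^{h(M)}\in L^2(\mu)$. Then $\|u(M)\|^2=\delta(1-\delta)$ and
$$\big\langle u(M\setminus X^d),u(M\cup X^d)\big\rangle=\mu(A\cap T^{-p(n_X)}A)-\delta^2 .$$
By (4.1), some non-empty $X$ satisfies $\mu(A\cap T^{-p(n_X)}A)>b_d(\delta)-\epsilon$. ∎

## 5. The proof of Theorem 1.8

We transplant the example of Section 3.2 to $\mathbb Z$. To do so, we prescribe the dilates of a point $x\in\mathbb T$ along asymptotically linearly independent sequences and use the skew product $(x,y)\mapsto(x,y+x)$, a technique used in [11, Sections 2 and 6]. Weak mixing comes from Baire's theorem. In this section, $\|t\|$ denotes the distance from $t\in\mathbb R$ to the nearest integer.

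Let $T$ be the shift on $\{0,1\}^{\mathbb Z}$, and let $A=\{z:z_0=0\}$. Let $\mathcal M$ be the compact metrizable space of Borel probability measures that are invariant under both $T$ and the flip $z\mapsto1-z$. Every $\mu\in\mathcal M$ has $\mu(A)=1/2$.

For $r\in\mathbb N$, let $O_r$ be the set of $\mu\in\mathcal M$ for which there are positive integers $n_1<\dots<n_r$ with
$$\big|\mu(A\cap T^{-p(n_\alpha)}A)-2^{-d-1}\big|<1/r\qquad(\emptyset\ne\alpha\subseteq[r]).\tag{5.1}$$
Each $O_r$ is open.

### 5.1. Each $O_r$ is dense

Fix $\nu\in\mathcal M$, $L\in\mathbb N$ and $0<\tau<1/2$. We find $\mu\in O_r$ whose law on the coordinates $0,\dots,L-1$ is within $3\tau$ of that of $\nu$ in total variation.

▫ *A periodic approximation.* Choose an integer $q>L/\tau$. Take a $\nu$-random block of length $q$, repeat it periodically, and shift it by a uniform element of $\{0,\dots,q-1\}$. This gives a stationary process $(U_k)$ of period $q$. Its law on $L$ consecutive coordinates is within $\tau$ of that of $\nu$.

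▫ *Choosing the generators.* Put $n_i=q\,t^{(d+1)^i}$ for $i\in[r]$, where the integer $t$ will be large. Let $\Gamma$ be the set of non-empty $\gamma\subseteq[r]$ with $|\gamma|\le d$, and define $h_\gamma=h_\gamma(t)$ as in (4.4).

Each $h_\gamma$ is a non-zero polynomial in the $n_i$, since $p$ has degree exactly $d$. Distinct non-constant monomials of degree at most $d$ in the $n_i$ give distinct positive powers of $t$. Therefore
$$\Big|\sum_{\gamma\in\Gamma}m_\gamma h_\gamma(t)\Big|\to\infty\quad\text{as }t\to\infty,\qquad\text{for every non-zero }(m_\gamma)\in\mathbb Z^\Gamma .$$
Let $x$ be uniform in $(0,\tau/L)$. Computing Fourier coefficients shows that the law of $(h_\gamma(t)x)_{\gamma\in\Gamma}$ converges to Haar measure on $\mathbb T^\Gamma$.

We can thus fix $t\ge2$ so that, for every $c\in\{0,1\}^\Gamma$, some $x_c\in(0,\tau/L)$ satisfies
$$\|h_\gamma x_c-c_\gamma/2\|<\frac1{r2^r}\qquad(\gamma\in\Gamma).$$
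For $\omega\in\Omega$, let $x(\omega)=x_c$, where $c=(c_\gamma(\omega))_{\gamma\in\Gamma}$. By (3.3) and (4.4),
$$\|p(n_\alpha)x(\omega)-P_\omega(\alpha)/2\|<1/r\qquad(\alpha\subseteq[r]).\tag{5.2}$$

▫ *Defining $\mu$.* Take $U$, $\omega$ and a uniform $y\in\mathbb T$ to be independent. Let $\mu$ be the law of
$$Z_k=U_k+S_k\pmod 2,\qquad\text{where } S_k=1_{[1/2,1)}\big(y+kx(\omega)\bmod1\big).$$
This process is stationary. Replacing $y$ by $y+1/2$ flips it, so $\mu\in\mathcal M$.

With probability at least $1-2\tau$ we have $S_0=\dots=S_{L-1}$. Also, $S_0$ is independent of $U$, and $\nu$ is flip-invariant. Hence the laws of $\mu$ and $\nu$ on the coordinates $0,\dots,L-1$ are within $3\tau$ of each other.

▫ *Formula (5.1) holds.* Let $m=p(n_\alpha)$ with $\alpha\neq\emptyset$. Since $p(0)=0$, the period $q$ divides $m$, and so $U_m=U_0$. By flip-invariance,
$$\mu(A\cap T^{-m}A)=\tfrac12\,\mathbb P(S_m=S_0)=\tfrac12-\mathbb E\|mx(\omega)\| .$$
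By (5.2) and (3.4), this differs from $\frac12-\frac12(1-2^{-d})=2^{-d-1}$ by less than $1/r$. Thus $\mu\in O_r$.

### 5.2. Weak mixing and the end of the proof

The weakly mixing measures form a $G_\delta$ subset of $\mathcal M$. Indeed, $\mu$ is weakly mixing exactly when $\mu\times\mu$ is ergodic, the map $\mu\mapsto\mu\times\mu$ is continuous, and the ergodic measures form a $G_\delta$ set.

They are also dense. Given $\nu\in\mathcal M$, average it with a small multiple of the uniform Bernoulli measure, so that every cylinder has positive measure. The stationary $L$-step Markov measure with the same law on blocks of length $L+1$ is flip-invariant. Its transition probabilities are all positive, so it is mixing.

By Baire's theorem, some weakly mixing $\mu$ lies in every $O_r$. Let $E_r$ be an $\mathrm{IP}_r$ set witnessing (5.1), and put $E=\bigcup_rE_r$. Then $E$ is an $\mathrm{IP}_0$ set. Since each $E_r$ is finite, (5.1) shows that $\mu(A\cap T^{-p(n)}A)\to2^{-d-1}$ as $n\to\infty$ in $E$. ∎
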